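\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Hardy--Sobolev--Maz'ya inequalities\\ with multiple interior singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filippas, Tertikas and Tidblom characterized the Hardy inequalities with singularities on a chain of nested subspaces of $\R^n$, and determined when a Sobolev term can be added. We give a short proof of their three main theorems. A pointwise bound for the ground state along a cone separates the variables and reduces the Sobolev inequalities to the unweighted Hardy--Littlewood inequality on the line. All the sharpness statements follow from one family of test functions and Fatou's lemma. The proof also determines which monomial weights can appear in the Sobolev term.
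\end{abstract}

\section{Introduction}

Let $n\ge3$. For $x\in\R^n$ and $1\le m\le n$ put $X_m=(x_1,\dots,x_m,0,\dots,0)$ and $r_m=|X_m|$. For $\beta=(\beta_3,\dots,\beta_n)\in\R^{n-2}$ and real-valued $u$ put
\[
E_\beta[u]=\int_{\R^n}|\nabla u|^2\,dx-\sum_{m=3}^n\beta_m\int_{\R^n}\frac{u^2}{r_m^2}\,dx .
\]
We consider coefficients of the form
\begin{equation}\label{rec}
\beta_m=\bigl(\alpha_{m-1}-\tfrac12\bigr)^2-\alpha_m^2\quad(3\le m\le n),\qquad\text{where }\alpha_2=0 .
\end{equation}
Fix $2<Q\le\frac{2n}{n-2}$ and set $b=n-\frac{n-2}{2}Q$. Then $0\le b<2$, and $b<1$ exactly when $Q>\frac{2(n-1)}{n-2}$.

\begin{theorem}
{\rm(I)} If \eqref{rec} holds with real $\alpha_3,\dots,\alpha_n$, then $E_\beta\ge0$ on $C_c^\infty(\R^n)$. Conversely, if $E_\beta\ge0$ on $C_c^\infty(\R^n)$, then \eqref{rec} holds with some $\alpha_3,\dots,\alpha_n\le0$.

{\rm(II)} Let \eqref{rec} hold with $\alpha_3,\dots,\alpha_n\le0$, and let $w$ be one of the following weights:
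\begin{itemize}
\item[\rm(a)] $w=r_2^{-b}$;
\item[\rm(b)] $w=|x_1|^{-b}$, provided $b<1$;
\item[\rm(c)] $w=\prod_{i=1}^n|x_i|^{-b_i}$, where $0\le b_i<1$ and $b_1+\dots+b_n=b$.
\end{itemize}
Then there is $c>0$ such that
\begin{equation}\label{HSM}
E_\beta[u]\ge c\Bigl(\int_{\R^n}w\,|u|^Q\,dx\Bigr)^{2/Q}\qquad\text{for all }u\in C_c^\infty(\R^n)
\end{equation}
if and only if $\alpha_n<0$.
\end{theorem}

\paragraph{Previous results.}
Parts (I), (II)(a) and (II)(b) are Theorems A, B and C of Filippas, Tertikas and Tidblom \cite{FTT}. They extend Maz'ya's inequality for one subspace \cite[\S2.1.6]{M} and parallel the half-space results of \cite{FTT0}.

The proof in \cite{FTT} is the only earlier one I know. It builds weighted $L^1$ Sobolev inequalities by induction, starting from the Gagliardo--Nirenberg inequality and an interpolation inequality and using a new $L^1$ Hardy inequality for each subspace. These are applied to a power of $u/\phi$, where $\phi$ is the ground state, and the proof ends with the Cauchy--Schwarz inequality and a density argument. The weights (a) and (b) need separate families of $L^1$ inequalities. The converse in (I) is proved by asymptotic computations with two logarithmic cut-offs, the general step being referred to \cite{FTT0}. The case $\alpha_n=0$ takes a further computation.

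For a single singular set, the $L^1$ method is also used in the recent paper \cite{BKS}. For boundary singularities there are proofs by one-dimensional inequalities along lines \cite{FL}, and by Green's function estimates combined with the Hardy--Littlewood--Sobolev inequality \cite{BFL,LY}.

\paragraph{What is new.}
The main contribution is the proof, which has two new steps.
\begin{enumerate}
\item The elementary bound \eqref{key} treats all the subspaces and all the weights at once. It replaces both families of $L^1$ inequalities and the passage from $L^1$ to $L^2$.
\item Lowering every $\beta_m$ by $\eps$ puts the ground state in $H^1_{\rm loc}$. This gives all the sharpness statements without cut-offs at the singular sets and without asymptotic computations.
\end{enumerate}
Case (c) appears to be new, and its range of exponents is exact (Section~\ref{rem}). The proof also avoids a gap in the arXiv version of \cite{FTT}. There Theorem C is derived from Theorem 3.2 with $\sigma_1=-b/2$, although that theorem assumes $\sigma_1\ge0$.

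The function $\phi$ and the identity in Section~\ref{gs} are those of \cite{FTT0,FTT}. Averaging over a cone goes back to Sobolev. Logarithmic variables and the iteration of one-dimensional bounds for product kernels are standard; see \cite{SW} for the latter. The use of Fatou's lemma is modelled on the null-sequence argument in \cite[\S2]{PT}.

\paragraph{The one quoted result.}
Beyond basic real analysis we use only the Hardy--Littlewood inequality on the line \cite{HL} (see \cite{H} for a proof of a few lines): if $2<Q<\infty$ and $\lambda=\frac12+\frac1Q$, then
\begin{equation}\label{HL}
\bigl\||\cdot|^{-\lambda}*f\bigr\|_{L^Q(\R)}\le C\|f\|_{L^2(\R)} .
\end{equation}
We write $A\asymp B$ if $A/B$ lies between two positive constants.

\section{The ground state identity}\label{gs}

Let \eqref{rec} hold with real $\alpha_m$. Put $\Gamma_m=\alpha_m+\frac{m-2}{2}$, so that $\Gamma_2=0$, and put $\gamma_m=\Gamma_m-\Gamma_{m-1}$. With the convention $r_{n+1}=1$, define on $\{r_3>0\}$
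\[
\phi=\prod_{m=3}^n r_m^{-\gamma_m}=\prod_{m=3}^n\Bigl(\frac{r_{m+1}}{r_m}\Bigr)^{\Gamma_m},
\qquad
F=-\frac{\nabla\phi}{\phi}=\sum_{m=3}^n\gamma_m\frac{X_m}{r_m^2}.
\]
Since $X_j\cdot X_m=r_j^2$ for $j\le m$,
\[
\operatorname{div}F-|F|^2=\sum_{m=3}^n\frac{\gamma_m\,(m-2-\gamma_m-2\Gamma_{m-1})}{r_m^2}.
\]
The numerator is $(\frac12-\alpha_{m-1}+\alpha_m)(\frac12-\alpha_{m-1}-\alpha_m)=\beta_m$. Expanding the square and integrating by parts therefore gives, for $u\in C_c^\infty(\R^n)$,
\begin{equation}\label{id}
E_\beta[u]=\int_{\R^n}|\nabla u+Fu|^2\,dx=\int_{\R^n}\phi^2\,|\nabla(u/\phi)|^2\,dx .
\end{equation}
(The boundary term on $\{r_3=\rho\}$ is $O(\rho)$, because $|F|\le C/r_3$.) This proves the first half of (I).

The choice $\alpha_m=-\frac{m-3}{2}$ for $m\ge3$ gives $\beta=(\frac14,0,\dots,0)$, that is, $\int u^2/r_3^2\le4\int|\nabla u|^2$. Since $r_m\ge r_3$ for $m\geq 3$, every form $E_\beta$ is continuous on $H^1(\R^n)$, and \eqref{id} holds for all $u\in H^1(\R^n)$.

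\section{Proof of (\ref{HSM}) when $\alpha_n<0$}\label{suff}

It suffices to treat the weight (c). Indeed, (b) is a special case of (c), and $r_2^{-b}\le|x_1|^{-b/2}|x_2|^{-b/2}$ with $b/2<1$.

Let $u\in C_c^\infty(\R^n)$, $g=\phi\,|\nabla(u/\phi)|$ and $P=(0,\infty)^n$. Both $\phi$ and $w$ are even in each variable. So by \eqref{id} and summation over the $2^n$ orthants, it is enough to prove
\begin{equation}\label{goal}
\Bigl(\int_P w\,|u|^Q\,dx\Bigr)^{1/Q}\le C\,\|g\|_{L^2(P)} .
\end{equation}

Put $\tau_i=(1-b_i)/Q$. Then $0<\tau_i\le\frac1Q<\frac12$ and $\tau_1+\dots+\tau_n=\frac{n-2}{2}$. Hence
\begin{equation}\label{room}
\tau_1+\dots+\tau_m-\Gamma_m=-\alpha_m+\sum_{i>m}\bigl(\tfrac12-\tau_i\bigr)>0\qquad(3\le m\le n).
\end{equation}
For $m=n$ this is the hypothesis $\alpha_n<0$. Fix $\eps>0$ so small that the numbers $\theta_i=\tau_i-\eps$ are positive and $\Gamma_m\le\theta_1+\dots+\theta_m$ for $3\le m\le n$.

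\paragraph{Step 1: the ground state along a cone.}
Let $K=\{h\in\R^n: h_i>|h|/n\text{ for all }i\}$, an open cone containing $(1,\dots,1)$. We claim that
\begin{equation}\label{key}
\frac{\phi(x)}{\phi(y)}\le C\prod_{i=1}^n\Bigl(\frac{y_i}{x_i}\Bigr)^{\theta_i}\qquad\text{for }x\in P,\ y\in x+K .
\end{equation}
Write $y=x+h$. For $1\le m\le n$ we have $\max\{r_m(x),|h|/n\}\le r_m(y)\le r_m(x)+|h|$, so
\[
\frac{r_m(y)}{r_m(x)}\asymp L_m:=1+\frac{|h|}{r_m(x)} .
\]
Because the subspaces are nested, $L_1\ge\dots\ge L_n\ge L_{n+1}:=1$. Each ratio $L_m/L_{m+1}$ is thus at least $1$, and we may increase its exponent:
\[
\frac{\phi(x)}{\phi(y)}\asymp\prod_{m=3}^n\Bigl(\frac{L_m}{L_{m+1}}\Bigr)^{\Gamma_m}
\le\prod_{m=1}^n\Bigl(\frac{L_m}{L_{m+1}}\Bigr)^{\theta_1+\dots+\theta_m}
=\prod_{i=1}^nL_i^{\theta_i}.
\]
Finally $L_i\le1+nh_i/x_i\le n\,y_i/x_i$, which proves \eqref{key}.

\paragraph{Step 2: separating the variables.}
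The function $v=u/\phi$ is smooth in $P$ and vanishes for large $|x|$. For $x\in P$ and each unit vector $\omega\in K$ we have $|v(x)|\le\int_0^\infty|\nabla v(x+\rho\omega)|\,d\rho$. Average over $\omega$ and multiply by $\phi(x)$:
\[
|u(x)|\le C\int_{x+K}\frac{\phi(x)}{\phi(y)}\,\frac{g(y)}{|y-x|^{n-1}}\,dy .
\]
The positive numbers $\frac12+\tau_i$ add up to $n-1$, so $|y-x|^{n-1}\ge\prod_i(y_i-x_i)^{1/2+\tau_i}$. Together with \eqref{key}, this gives
\[
|u(x)|\prod_{i=1}^n x_i^{\tau_i}\le C\int_{x+K}g(y)\prod_{i=1}^n y_i^{1/2}\Bigl(\frac{x_i}{y_i}\Bigr)^{\eps}\Bigl(1-\frac{x_i}{y_i}\Bigr)^{-1/2-\tau_i}\,\frac{dy_i}{y_i}.
\]
Substitute $x_i=e^{s_i}$ and $y_i=e^{t_i}$, and set
\[
U(s)=|u(x)|\prod_i x_i^{\tau_i},\qquad G(t)=g(y)\prod_i y_i^{1/2}.
\]
Since $Q\tau_i-1=-b_i$, our goal \eqref{goal} reads $\|U\|_{L^Q(\R^n)}\le C\|G\|_{L^2(\R^n)}$. Since $\frac12+\tau_i\le\lambda$, we have $e^{-\eps z}(1-e^{-z})^{-1/2-\tau_i}\le Cz^{-\lambda}$ for all $z>0$. Therefore
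\[
U(s)\le C\int_{\R^n}G(t)\prod_{i=1}^n|t_i-s_i|^{-\lambda}\,dt=C\,(I_1\cdots I_nG)(s),
\]
where $I_i$ is convolution with $|\cdot|^{-\lambda}$ in the $i$th variable.

It remains to apply \eqref{HL} once in each variable. Write $s=(s_1,s')$ and $H=I_2\cdots I_nG$. By \eqref{HL} and then Minkowski's integral inequality (valid since $Q\ge2$),
\[
\|I_1H\|_{L^Q(\R^n)}\le C\bigl\|\,\|H\|_{L^2(ds_1)}\bigr\|_{L^Q(ds')}\le C\bigl\|\,\|H\|_{L^Q(ds')}\bigr\|_{L^2(ds_1)} .
\]
Repeating this in $s_2,\dots,s_n$ gives $\|I_1\cdots I_nG\|_{L^Q}\le C\|G\|_{L^2}$, and \eqref{goal} follows. \qed

\section{Sharpness}

Let $B$ be the open unit ball of $\R^n$.

\begin{lemma}
Let \eqref{rec} hold with $\alpha_3,\dots,\alpha_n\le0$, and let $\eta\in C_c^\infty(B)$. There are functions $u_\eps\in H^1(\R^n)$, $\eps>0$, supported in $\operatorname{supp}\eta$, such that $u_\eps\to\eta\phi$ a.e.\ as $\eps\to0$ and
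\[
\sup_\eps\,\bigl(E_\beta[u_\eps]+\|u_\eps\|_{L^2}^2\bigr)<\infty .
\]
\end{lemma}

\begin{proof}
Put $\beta_m^\eps=\beta_m-\eps$ and solve \eqref{rec} for these coefficients:
\[
\alpha_2^\eps=0,\qquad\alpha_m^\eps=-\sqrt{(\alpha_{m-1}^\eps-\tfrac12)^2-\beta_m+\eps}\,.
\]
By induction the radicand is at least $\alpha_m^2+\eps$, so $\alpha_m^\eps<\alpha_m\le0$ for $m\ge3$. Also $\alpha_m^\eps\to\alpha_m$. Let $\phi_\eps$ be the corresponding ground state and $u_\eps=\eta\phi_\eps$. Then $u_\eps\to\eta\phi$ a.e.

Choose $\delta=\delta(\eps)\in(0,2]$ with $\delta\le2|\alpha_m^\eps|$ for all $m\ge3$. In $B$ the ratios $r_m/r_{m+1}$, $3\le m\le n$, are at most $1$ and their product is $r_3$. Hence
\begin{equation}\label{bound}
\phi_\eps^2=\frac1{r_3\cdots r_n}\prod_{m=3}^n\Bigl(\frac{r_m}{r_{m+1}}\Bigr)^{2|\alpha_m^\eps|}\le\frac{r_3^\delta}{r_3\cdots r_n}\le\frac1{r_3\cdots r_n}\qquad\text{in }B .
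\end{equation}
The product $R=r_3^3r_4\cdots r_n$ satisfies $R\ge r_3^n$ and $R\ge|x_1\cdots x_n|$. So for $0<\kappa\le2$,
\[
\frac{r_3^{\kappa-2}}{r_3\cdots r_n}=\frac{r_3^\kappa}{R}\le R^{\kappa/n-1}\le|x_1\cdots x_n|^{\kappa/n-1}\in L^1(B).
\]
With $\kappa=2$, this and \eqref{bound} bound $\int_B\phi_\eps^2$ uniformly in $\eps$. With $\kappa=\delta$ they give $\phi_\eps/r_3\in L^2(B)$, and hence $|\nabla\phi_\eps|\in L^2(B)$. Almost every line parallel to a coordinate axis misses $\{r_3=0\}$, so $u_\eps\in H^1(\R^n)$. By \eqref{id},
\[
E_\beta[u_\eps]\le E_{\beta^\eps}[u_\eps]=\int_B\phi_\eps^2\,|\nabla\eta|^2\,dx\le C .\qedhere
\]
\end{proof}

Both remaining claims now follow from one fact: a function on $\R^k$ that is positive a.e.\ and homogeneous of degree $-k$ is not integrable near the origin.

\paragraph{Failure of (\ref{HSM}) when $\alpha_n=0$.}
Suppose \eqref{HSM} holds. By density and Fatou's lemma it holds on $H^1(\R^n)$. Apply it to $u_\eps$, with $\eta=1$ near $0$. Fatou's lemma shows that $w\phi^Q$ is integrable near $0$. But $\Gamma_n=\frac{n-2}2$, so $w\phi^Q$ is homogeneous of degree $-b-Q\Gamma_n=-n$. This contradiction completes the proof of (II). \qed

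\paragraph{The converse in (I).}
Suppose $E_\beta\ge0$ on $C_c^\infty(\R^n)$, hence on $H^1(\R^n)$. Solve \eqref{rec} successively for $\alpha_3,\alpha_4,\ldots\le0$. If this first fails at an index $k\le n$, then
\[
d:=\beta_k-(\alpha_{k-1}-\tfrac12)^2>0 .
\]
Set $\alpha_k=\dots=\alpha_n=0$, and let $\beta'$ and $\phi$ be the coefficients and the ground state given by this $\alpha$. Then $\beta_m'=\beta_m$ for $m<k$, and $\beta_k'=\beta_k-d$.

Let $p=\frac12e_{k+1}$ if $k<n$, and $p=0$ if $k=n$. Take $\eta$ supported in $\{|x-p|<\frac14\}$ and equal to $1$ near $p$. On its support, $\frac14\le r_m\le1$ for $k<m\le n$. The functions $u_\eps$ given by the Lemma for $\beta'$ therefore satisfy
\[
0\le E_\beta[u_\eps]\le E_{\beta'}[u_\eps]+C\|u_\eps\|_{L^2}^2-d\int_{\R^n}\frac{u_\eps^2}{r_k^2}\,dx .
\]
By Fatou's lemma, $\phi^2/r_k^2$ is integrable near $p$. But near $p$ it is comparable to $r_k^{-2}\prod_{m=3}^kr_m^{-2\gamma_m}$. This is a function of $(x_1,\dots,x_k)$, homogeneous of degree $-2-2\Gamma_k=-k$, and $p_1=\dots=p_k=0$. This contradiction completes the proof of the Theorem. \qed

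\section{Two remarks}\label{rem}

\paragraph{The range in (c) is exact.}
Suppose \eqref{HSM} holds with $w=\prod_i|x_i|^{-b_i}$ for some real $b_i$. Local integrability forces $b_i<1$, and scaling forces $\sum_ib_i=b$. Translate a nonzero $u\in C_c^\infty(P)$ by $Te_i$ and let $T\to\infty$. The left side of \eqref{HSM} stays below $C\int|\nabla u|^2$, while the right side is comparable to $T^{-2b_i/Q}$. Hence $b_i\ge0$.

\paragraph{The half-space.}
The introduction of \cite{FTT} also states a version of \eqref{HSM} for $u\in C_c^\infty(\{x_1>0\})$. There $w=x_1^{-b}$ with $0\le b<2$, the Hardy terms run over $1\le m\le n$, $\beta_1=\frac14-\alpha_1^2$, the recursion in \eqref{rec} holds for $m\ge2$, all $\alpha_m\le0$, and $\alpha_n<0$.

The same proof gives this version. Start all sums and products at $m=1$, with $\alpha_0=1$ in place of $\alpha_2=0$, so that $\Gamma_0=0$. Then \eqref{id} holds for these $u$. In Section~\ref{suff} take $b_1=b$ and $b_i=0$ for $i>1$. We still have $\frac12+\tau_1>0$, and \eqref{room} holds for $1\le m\le n$. So we can choose $\eps$ with $\theta_2,\dots,\theta_n>0$ and $\Gamma_m\le\theta_1+\dots+\theta_m$ for all $m\ge1$. The exponent $\theta_1$ may now be negative. This does not affect \eqref{key}, because $L_1\asymp y_1/x_1$. Step 2 is unchanged.

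\end{document}
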